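\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
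\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title{Stability conditions on degenerate Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that both halves of Bridgeland's conjecture fail for projective normal crossing surfaces with trivial dualizing sheaf. The stability manifold of a degenerate K3 surface can have infinitely many components, and its distinguished component can have infinite-dimensional homology. For surfaces fibered in Kodaira curves, the distinguished component need not be simply connected, and it can carry the higher homotopy groups of any rational hyperplane arrangement complement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a K3 surface $X$, Bridgeland \cite{Bri08} singled out a connected component $\Stab^{\dagger}(X)$ of the stability manifold. He conjectured that it is preserved by all autoequivalences and that it is simply connected. In Picard rank one the conjecture holds, and the component is even contractible \cite{BB17}.

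One would like to know whether this picture survives when a Calabi--Yau variety degenerates. In dimension one, it does for irreducible curves \cite{BK06}. For reducible Kodaira curves, Karube \cite{Kar23} proved that $\Stab^{\dagger}$ covers a period domain, and he proposed the same conjecture. In dimension two, Arai \cite{Ara25} proved simple connectedness for an open piece of a degenerate K3 surface and conjectured connectedness there.

In this paper we treat projective degenerate surfaces, and the answer is negative. The reason is that disjoint exceptional curves on a normal crossing surface can satisfy numerical relations. This never happens on a smooth surface.

\subsection{Result}
We work over $\bbC$. Stability conditions on $\dD^b(X)=\dD^b(\Coh(X))$ satisfy the support property with respect to the full numerical Grothendieck group $N(X)$. A stability condition is \emph{geometric} if all skyscraper sheaves are stable of the same phase. We write $\Stab^{\dagger}(X)$ for the component containing the geometric stability conditions constructed in Section 4.

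Let $E\subset\bbP^2$ be a smooth cubic defined over $\bbQ$, and let $p_1,\ldots,p_{18}$ be its transversal intersection with a sextic. The surface
\begin{equation}\label{eq:K3}
X=\mathrm{Bl}_{p_1,\ldots,p_{18}}\bbP^2\cup_E\bbP^2
\end{equation}
is the central fiber of a projective type II Kulikov degeneration of K3 surfaces of degree two.

\begin{thm}[Theorem \ref{thm:K3}]\label{thm:A}
Let $X$ be as in \eqref{eq:K3}.
\begin{enumerate}
\item If the sextic is very general, there is an autoequivalence $\Phi$ such that the components $\Phi^m\Stab^{\dagger}(X)$, $m\in\bbZ$, are pairwise distinct. For $m\neq0$ they contain no geometric stability condition.
\item For a suitable sextic, $H_*(\Stab^{\dagger}(X);\bbF_3)$ is infinite-dimensional. In particular, $\Stab^{\dagger}(X)$ is not homotopy equivalent to a point, nor to any finite complex.
\end{enumerate}
\end{thm}

Simple connectedness fails for total spaces of one-parameter families of Kodaira curves.

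\begin{thm}[Theorem \ref{thm:arr}]\label{thm:B}
Let $M\subset\bbC^d$ be the complement of a non-empty finite set of linear hyperplanes defined over $\bbQ$. There is an irreducible projective normal crossing surface $X$ with $\omega_X\cong\oO_X$, fibered over an elliptic curve with fibers of types $I_1$ and $I_2$, and there are continuous maps
\[
M^{\mathrm{ab}}\longrightarrow\Stab^{\dagger}(X)\longrightarrow M
\]
whose composition is homotopic to the universal abelian covering of $M$.

In particular, for every $k\geq1$ there is such a surface with $\pi_k\Stab^{\dagger}(X)$ non-trivial.
\end{thm}

Both theorems rest on a construction of stability conditions near a contraction. Let $\rho\colon X\to Y$ be a simple contraction of disjoint rational curves $\ell_1,\ldots,\ell_n$ (Definition \ref{def:simple}). Put $S_i=\oO_{\ell_i}(-1)$, write $\ee(\phi)=\exp(\sqrt{-1}\pi\phi)$, and let
\begin{align*}
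M(X)&=\{u\in\Hom(N(X),\bbC)\mid u(S_i)\neq0\text{ for all }i\},\\
\widetilde M(X)&=\{(u,\psi)\in M(X)\times\bbR^n\mid u(S_i)\in\bbR_{>0}\,\ee(\psi_i)\text{ for all }i\}.
\end{align*}

\begin{thm}[Theorem \ref{thm:lift}]\label{thm:C}
Let $(Z_Y,\pP_Y)$ be the stability condition on $Y$ given by Theorem \ref{thm:exist}. There is an open subset $\Omega\subset\widetilde M(X)$, whose inclusion is a homotopy equivalence, and a continuous map $\sigma\colon\Omega\to\Stab(X)$ such that $\sigma(u,\psi)$ has central charge $Z_Y\circ\rho_*+u$.
\end{thm}

\subsection{Relation to existing work}
Nordskova \cite{Nor26} found the first smooth projective varieties with disconnected stability manifolds; see also \cite{OY26}. Her examples have dimension at least three, and she notes that her criterion on a smooth variety forces the dimension to be odd. The idea of separating components by a numerically trivial symmetry, in particular by an automorphism of $\bbC$, is hers. She attributes the analogous idea for braid orbits to Chang, Haiden and Schroll. We use it in Theorem \ref{thm:A}(1).

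For Theorem \ref{thm:A}(2) we apply this idea to the fixed locus of a second symmetry. Smith theory then turns disconnectedness of the fixed locus into homology of $\Stab^{\dagger}(X)$. Chen, Huang, Qiu and Yu \cite{CHQY26} use Smith theory in a related way for strata of abelian differentials.

The title of \cite{Arr26} announces a realization of hyperplane arrangements in stability manifolds of projective varieties. We could not consult the full texts of \cite{Arr26} and \cite{OY26}, and we claim no priority for the appearance of arrangements as such. The point of Theorem \ref{thm:B} is that surfaces with trivial dualizing sheaf suffice. To our knowledge, no projective surface was previously known to have a disconnected stability manifold or a non-contractible component.

Theorem \ref{thm:C} combines gluing of t-structures \cite{BBD82} with Bridgeland's deformation argument \cite[Section 7]{Bri07}. Deformation away from massless objects is developed in \cite{BPPW22}. Chou \cite{Cho26} lifts stability conditions along resolutions of canonical surface singularities. The main new ingredient here is Proposition \ref{prop:estimate}. It gives the full support property on a singular surface, where no Euler form on $\dD^b(X)$ is available.

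\subsection{Future directions}
Our method needs numerical relations among the $S_i$. It therefore says nothing about smooth surfaces, and it does not decide Karube's conjecture for a single Kodaira curve. We do not know whether the component in Theorem \ref{thm:A}(2) is simply connected. For the surfaces of Theorem \ref{thm:B}, it would be interesting to recover the whole homotopy type of $\Stab^{\dagger}(X)$ from the stability manifolds of the fibers.

\section{Preliminaries}

Pushforward, pullback and tensor product are derived unless they carry a superscript, as in $R^0\rho_*$. We write $\hom=\dim\Hom$. For a projective scheme $X$, the group $N(X)$ is the quotient of the Grothendieck group $G(X)$ by the classes $v$ with $\chi(P,v)=0$ for all perfect $P$. It is free of finite rank, and we fix a norm on $N(X)\otimes\bbR$.

\subsection{Stability conditions}
We follow \cite{Bri07}. For a slicing $\pP$ and an interval $J$, let $\pP(J)$ be the extension closure of the $\pP(\phi)$ with $\phi\in J$. We write $F^{J}$, $F^{>t}$, and so on for the corresponding Harder--Narasimhan (HN) truncations. The distance $d(\pP,\qQ)$ is the infimum of those $\varepsilon$ with $\qQ(\phi)\subset\pP([\phi-\varepsilon,\phi+\varepsilon])$ for all $\phi$.

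The forgetful map $\zZ\colon\Stab(X)\to\Hom(N(X),\bbC)$ is a local homeomorphism. Two stability conditions with the same central charge are equal if their slicings are at distance less than $1$ \cite[Lemma 6.4]{Bri07}.

We need a form of the deformation theorem which starts from a slicing alone. It is proved in Section 6.

\begin{lem}\label{lem:straight}
Let $\pP$ be a slicing of $\dD^b(X)$, let $Z\in\Hom(N(X),\bbC)$, and let $0<\varepsilon\leq1/20$. Suppose there is a constant $C$ such that every non-zero $F\in\pP(\phi)$ satisfies
\[
Z(F)\in\bbR_{>0}\,\ee\bigl((\phi-\varepsilon,\phi+\varepsilon)\bigr),\qquad \|[F]\|\leq C|Z(F)|.
\]
Then there is a unique $(Z,\qQ)\in\Stab(X)$ with $d(\pP,\qQ)\leq\varepsilon$.
\end{lem}

\subsection{Geometric stability conditions}
The following stability conditions were constructed by Li, by restriction from projective space. The bound (3) is proved in \cite{LLL26}, and the full support property in \cite{Che26}.

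\begin{thm}[{\cite{Li26}, \cite[Theorems 6.2 and 7.5]{LLL26}, \cite{Che26}}]\label{thm:exist}
Let $Y\subset\bbP^N$ be a closed subscheme. There is $(Z_Y,\pP_Y)\in\Stab(Y)$ with the following properties.
\begin{enumerate}
\item All skyscraper sheaves are stable of phase one.
\item $Z_Y(F)$ depends only on the Hilbert polynomial of $F$.
\item For each perfect complex $P$ there is a constant $C_P$ with $\hom(P,F)\leq C_P|Z_Y(F)|$ for all semistable $F$.
\end{enumerate}
\end{thm}

The next lemma is well known for smooth surfaces; compare \cite[Section 10]{Bri08}.

\begin{lem}\label{lem:unique}
Let $X$ be a projective surface and let $(Z,\pP)\in\Stab(X)$. Suppose all skyscraper sheaves are stable of phase one. Then the heart $\aA=\pP((0,1])$ lies in $\dD^{[-1,0]}$, and it is determined by $Z$.
\end{lem}
\begin{proof}
Let $A\in\aA$ be stable and not a skyscraper sheaf. We have $\Hom(A,\oO_x[k])=0$ for $k<0$ and all $x$, so $A\in\dD^{\leq0}$. If $A$ has phase one, the vanishing also holds for $k=0$, so $A\in\dD^{\leq-1}$.

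We also have $\Hom(\oO_x,A[k])=0$ for $k\leq0$, so $A$ has depth at least $1$ at each closed point. If $\hH^m(A)$ is the lowest cohomology sheaf, the depth at a closed point of its support is at most $m+2$. Hence $m\geq-1$. Thus $\aA$ is the tilt of $\Coh(X)$ at a torsion pair $(\tT,\fF)$.

Let $(\tT',\fF')$ come from a second such stability condition with the same $Z$. Suppose $0\neq T\in\tT\cap\fF'$. Then $\Imm Z(T)=0$, so $T\in\pP(1)$. A stable subobject of $T$ is a skyscraper sheaf or lies in $\dD^{\leq-1}$. Neither has a non-zero map to an object of $\fF'$. Therefore $\tT\cap\fF'=0$. Since $\tT$ is closed under quotients, $\tT\subset\tT'$. The other inclusion follows by symmetry.
\end{proof}

\section{Contractions and twists along exceptional curves}

\subsection{Simple contractions}

\begin{defi}\label{def:simple}
A morphism $\rho\colon X\to Y$ of connected projective surfaces is a simple contraction if the following conditions hold.
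\begin{enumerate}
\item $\rho_*\oO_X=\oO_Y$, and $\rho$ is an isomorphism away from points $y_1,\ldots,y_n\in Y$.
\item The scheme-theoretic fiber $\ell_i$ over $y_i$ is $\bbP^1$, and $X$ is smooth at its generic point.
\item The sheaves $S_i=\oO_{\ell_i}(-1)$ satisfy $\Ext^1_X(S_i,S_i)=0$.
\end{enumerate}
\end{defi}

\begin{rmk}\label{rmk:local}
Suppose $Y$ is analytically $\{xy=0\}\subset\bbC^3_{x,y,v}$ at $y_i$. Suppose $X$ is obtained by blowing up $y_i$ on one branch and gluing again along the strict transform of the double curve. Then $X\to Y$ is locally the fiber $t=0$ of the small resolution of $\{xy=tv\}$ which blows up the ideal $(x,t)$. The curve $\ell_i$ is the reduced exceptional fiber, with normal bundle $\oO(-1)^{\oplus2}$ in the threefold. Conditions (1)--(3) follow. For (3), note that $\Ext^1$ on $X$ injects into $\Ext^1$ on the threefold.
\end{rmk}

Fix a simple contraction. Call a complex \emph{null} if $\rho_*$ kills it, and let $\nN\subset\dD^b(X)$ be the category of bounded null complexes. The fibers of $\rho$ have dimension at most one. So for $F\in\dD^-(X)$ there are exact sequences
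\begin{equation}\label{eq:leray}
0\to R^1\rho_*\hH^{k-1}(F)\to\hH^k(\rho_*F)\to R^0\rho_*\hH^k(F)\to0.
\end{equation}

\begin{lem}\label{lem:null}
\begin{enumerate}
\item A complex is null if and only if its cohomology sheaves are direct sums of the $S_i$.
\item Let $F\in\dD^b(X)$. Every morphism $B\to\rho_*F$ in $\dD^b(Y)$ is the pushforward of a morphism $\tau^{\geq-r}\rho^*B\to F$, for $r\gg0$.
\item A morphism in $\dD^b(X)$ which is killed by $\rho_*$ factors through an object of $\nN$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:leray}, it is enough to treat a null sheaf $F\neq0$. The image of a map of null sheaves is null, since $R^0\rho_*$ is left exact and $R^1\rho_*$ is right exact. Hence so are its kernel and cokernel. Thus the subsheaf of $F$ annihilated by the maximal ideal of $y_i$ is null, and it is non-zero for some $i$. It is a sheaf on $\ell_i$ without cohomology, so it is a sum of copies of $S_i$. Now use Noetherian induction and $\Ext^1(S_i,S_j)=0$.

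(2) We have $\rho_*\rho^*B=B$. By \eqref{eq:leray}, $\hH^k(\rho^*B)$ is null for $k\ll0$, so $\rho_*\tau^{\geq-r}\rho^*B=B$ for $r\gg0$. The adjoint map $\rho^*B\to F$ factors through this truncation once $F\in\dD^{\geq-r}$.

(3) Let $f\colon F\to F'$ satisfy $\rho_*f=0$. For $r\gg0$, adjunction shows that the composition $\tau^{\geq-r}\rho^*\rho_*F\to F\to F'$ is zero. So $f$ factors through the cone of the first map, which is null.
\end{proof}

\subsection{Twists on a fiber}

\begin{lem}\label{lem:div}
Let $j\colon D\hookrightarrow U$ be the zero scheme of a regular function $t$ on a quasi-projective scheme $U$, where $t$ is not a zero divisor.
\begin{enumerate}
\item For $F,G\in\dD^b(D)$, we have $\Hom^{<0}(F,G)=0$ if and only if $\Hom^{<0}(j_*F,j_*G)=0$. In that case $\Hom(F,G)=\Hom(j_*F,j_*G)$.
\item If $\Hom^{<0}(F,F)=0$ and $j_*F\cong j_*G$, then $F\cong G$.
\item If $A\in\dD^b(U)$ satisfies $\Hom^{<0}(A,A)=0$ and $t\cdot\mathrm{id}_A=0$, then $A\cong j_*A'$ for some $A'\in\dD^b(D)$.
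\end{enumerate}
\end{lem}
\begin{proof}
The triangle $F[1]\to j^*j_*F\to F$ gives exact sequences
\[
\Hom^{k-2}(F,G)\to\Hom^k(F,G)\to\Hom^k(j_*F,j_*G)\to\Hom^{k-1}(F,G).
\]
So the two graded spaces start in the same degree and agree in that degree. This proves (1), and (2) follows.

For (3), we have $\oO_D=\oO_U\otimes^L_{\bbC[t]}\bbC$. Hence a lift of $A$ is given by a morphism of dg $\bbC[t]$-algebras $\bbC\to R\End(A)$ in the homotopy category. The subalgebra $\tau^{\leq0}R\End(A)$ is quasi-isomorphic to $\End(A)$, in which $t$ is zero. This provides the morphism.
\end{proof}

\begin{prop}\label{prop:twist}
Let $\tilde\rho\colon\xX\to\yY$ be a morphism of flat projective families over a neighborhood of $0\in\mathbb{A}^1$, with central fiber $\rho$. Suppose $\xX$ is smooth and each $\ell_i$ has normal bundle $\oO(-1)^{\oplus2}$ in $\xX$. Then there are autoequivalences $\Phi_i$ of $\dD^b(X)$ with
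\[
\Phi_i(S_i)\cong S_i[-2],\qquad\Phi_i(S_k)\cong S_k\quad(k\neq i).
\]
Moreover, $\rho_*\Phi_i(F)\cong\rho_*F$ whenever $\Hom^{<0}(\rho_*F,\rho_*F)=0$.
\end{prop}
\begin{proof}
Let $j\colon X\hookrightarrow\xX$ be the inclusion. The sheaf $j_*S_i$ is spherical \cite{ST01}; let $T_i$ be its twist. A spherical twist along an object pushed forward from a fiber restricts to that fiber \cite[Corollary 4.6]{Ara23}. For elliptic surfaces this is \cite[Theorem 1.2]{Kar23}. Thus there is an autoequivalence $\Phi_i$ with $j_*\Phi_i\cong T_ij_*$.

The twist $T_i$ shifts $j_*S_i$ by $[-2]$ and fixes $j_*S_k$. It does not change $\tilde\rho_*$ of any object, because $\tilde\rho_*j_*S_i=0$. Now apply Lemma \ref{lem:div}(2) to $X\subset\xX$ and to $Y\subset\yY$.
\end{proof}

\section{Stability conditions on $X$}

Fix a simple contraction $\rho\colon X\to Y$ and a stability condition $(Z_Y,\pP_Y)$ as in Theorem \ref{thm:exist}. By the support property, the semistable objects $B$ with $|Z_Y(B)|\leq2|Z_Y(\oO_y)|$ have finitely many classes. Fix $0<\varepsilon\leq1/20$ such that none of them has phase in $[1-2\varepsilon,1+2\varepsilon]\setminus\{1\}$.

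\subsection{Constructing slicings}
Let $\psi\in\bbR^n$. For $J\subset\bbR$, let $\nN(J)$ be the extension closure of the objects $S_i[k]$ with $\psi_i+k\in J$. By Lemma \ref{lem:null}(1) and the disjointness of the $\ell_i$, this defines a slicing of $\nN$. Put
\[
\pP_\psi(\phi)=\{F\mid\rho_*F\in\pP_Y(\phi),\ \Hom(\nN(>\phi),F)=0=\Hom(F,\nN(<\phi))\}.
\]

\begin{lem}\label{lem:approx}
Let $J$ be $(\phi,\infty)$ or $[\phi,\infty)$, with complement $J^c$. Every $F\in\dD^b(X)$ fits into triangles
\begin{align*}
&A\to F\to F',&&A\in\nN(J),\quad\Hom(\nN(J),F')=0,\\
&F''\to F\to B,&&B\in\nN(J^c),\quad\Hom(F'',\nN(J^c))=0.
\end{align*}
\end{lem}
\begin{proof}
Fix $i$. We have $\Hom(S_i[k],F)=0$ for $k\gg0$. Let $k$ be maximal with $\Hom(S_i[k],F)\neq0$. If $\psi_i+k\in J$, replace $F$ by the cone of
\[
\Hom(S_i[k],F)\otimes S_i[k]\to F.
\]
Since $\End(S_i)=\bbC$ and $\Ext^1(S_i,S_i)=0$, the cone receives no non-zero map from $S_i[k']$ for $k'\geq k$. Maps from the other $S_j$ are unaffected. Finitely many such steps give the first triangle. The second is dual.
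\end{proof}

\begin{prop}\label{prop:slicing}
$\pP_\psi$ is a slicing of $\dD^b(X)$, and $d(\pP_\psi,\pP_{\psi'})\leq\max_i|\psi_i-\psi'_i|$.
\end{prop}
\begin{proof}
For $J$ as in Lemma \ref{lem:approx}, put
\begin{align*}
\dD_J^+&=\{F\mid\rho_*F\in\pP_Y(J),\ \Hom(F,\nN(J^c))=0\},\\
\dD_J^-&=\{F\mid\rho_*F\in\pP_Y(J^c),\ \Hom(\nN(J),F)=0\}.
\end{align*}
We claim that this pair is a t-structure. Clearly $\dD_J^+[1]\subset\dD_J^+$ and $\dD_J^-[-1]\subset\dD_J^-$.

A map from $\dD^+_J$ to $\dD_J^-$ is killed by $\rho_*$, so it factors through some $N\in\nN$. The map to $N$ lifts to the truncation $N^J$, which has no non-zero map to $\dD_J^-$. So the map is zero.

Given $F$, lift $(\rho_*F)^J\to\rho_*F$ to a map $A_0\to F$ by Lemma \ref{lem:null}(2). By Lemma \ref{lem:approx} we may assume $A_0\in\dD^+_J$. Let $B_0$ be the cone, and choose $N\to B_0\to B$ with $N\in\nN(J)$ and $\Hom(\nN(J),B)=0$. Then $B\in\dD_J^-$. The fiber of $F\to B$ is an extension of $N$ by $A_0$, so it lies in $\dD^+_J$. This proves the claim.

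Let $\phi_1>\cdots>\phi_m$ be the HN phases of $\rho_*F$. Truncate $F$ with respect to the nested t-structures given by
\[
(\phi_1,\infty)\subset[\phi_1,\infty)\subset(\phi_2,\infty)\subset\cdots\subset[\phi_m,\infty).
\]
Each factor lies in some $\pP_\psi(\phi_k)$, or is null with phases in the corresponding open interval between the $\phi_k$. Refining the null factors by the slicing of $\nN$ gives an HN filtration. Finally, if $\max|\psi_i-\psi_i'|\leq\delta$, the definitions give $\pP_{\psi'}(\phi)\subset\pP_\psi([\phi-\delta,\phi+\delta])$.
\end{proof}

\subsection{Constructing stability conditions near the contraction}
Call $F\in\pP_\psi(\phi)$ \emph{reduced} if
\[
\Hom(\nN(\geq\phi),F)=0=\Hom(F,\nN(\leq\phi)).
\]
The following estimate is proved in Section 6.

\begin{prop}\label{prop:estimate}
There is a continuous function $C\colon\bbR^n\to\bbR_{>0}$ such that every reduced $F\in\pP_\psi(\phi)$ satisfies $\|[F]\|\leq C(\psi)|Z_Y(\rho_*F)|$.
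\end{prop}

Define
\[
\Omega=\{(u,\psi)\in\widetilde M(X)\mid C(\psi)\|u\|<\sin(\pi\varepsilon)\}.
\]
Rescaling $u$ by positive numbers shows that $\Omega\hookrightarrow\widetilde M(X)$ is a homotopy equivalence. Put $\psi^0=(1/2,\ldots,1/2)$.

\begin{thm}\label{thm:lift}
For $(u,\psi)\in\Omega$ there is a unique $\sigma(u,\psi)\in\Stab(X)$ with central charge $Z_Y\circ\rho_*+u$ whose slicing is within $\varepsilon$ of $\pP_\psi$. It depends continuously on $(u,\psi)$. The stability conditions $\sigma(u,\psi^0)$ are geometric.
\end{thm}
\begin{proof}
Put $Z=Z_Y\circ\rho_*+u$, and let $0\neq F\in\pP_\psi(\phi)$. Apply the two constructions of Lemma \ref{lem:approx} in turn, for $\nN(\geq\phi)$ and $\nN(\leq\phi)$. Only objects of phase exactly $\phi$ are used. We obtain a reduced object $F_0$ with $\rho_*F_0\cong\rho_*F$ and
\[
[F]=[F_0]+\sum_i a_i[S_i[k_i]],
\]
where $a_i\geq0$, and $\psi_i+k_i=\phi$ whenever $a_i\neq0$. Put $R=|Z_Y(\rho_*F)|+\sum a_i|u(S_i)|$, which is positive. By Proposition \ref{prop:estimate},
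\[
|Z(F)-R\,\ee(\phi)|=|u(F_0)|<R\sin(\pi\varepsilon),\qquad\|[F]\|\leq C'R,
\]
with $C'$ depending only on $(u,\psi)$. Lemma \ref{lem:straight} now gives existence and uniqueness.

For continuity, take the local section of $\zZ$ through $\sigma(u,\psi)$. For $(u',\psi')$ close to $(u,\psi)$, its value at $Z_Y\circ\rho_*+u'$ has slicing at distance less than $1$ from that of $\sigma(u',\psi')$, by Proposition \ref{prop:slicing}. So the two stability conditions are equal.

Now let $\psi=\psi^0$. By definition $\oO_x\in\pP_\psi(1)$ for all $x$. So the stable factors of $\oO_x$ for $\sigma(u,\psi^0)$ lie in $\pP_\psi([1-2\varepsilon,1+2\varepsilon])$. This category contains no non-zero null object. Pushing forward gives a filtration of $\oO_{\rho(x)}$ with non-zero factors in $\pP_Y([1-2\varepsilon,1+2\varepsilon])$. Their semistable factors have $|Z_Y|\leq2|Z_Y(\oO_{\rho(x)})|$, so they have phase one by the choice of $\varepsilon$. As $\oO_{\rho(x)}$ is stable, there is only one factor. Thus $\oO_x$ is stable. All $\oO_x$ have the same class, and hence the same phase.
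\end{proof}

The set of $u$ with $(u,\psi^0)\in\Omega$ is convex. It is non-empty, since it contains a small positive multiple of $\sqrt{-1}\chi(L^{-1},-)$ for $L$ ample.

\begin{defi}
Let $\Stab^{\dagger}(X)$ be the connected component containing the stability conditions $\sigma(u,\psi^0)$.
\end{defi}

The results below hold for any choice of $(Z_Y,\pP_Y)$ as in Theorem \ref{thm:exist}.

\begin{rmk}\label{rmk:cover}
The group $H_1(M(X))$ is freely generated by the meridians of the distinct hyperplanes. So each component of $\widetilde M(X)$ is the universal abelian covering of $M(X)$. If the classes $[S_i]$ are pairwise non-proportional, then $\widetilde M(X)$ is connected.

Since $\chi(P,S_i)=-\deg(\det P|_{\ell_i})$, the map $u\mapsto(u(S_i))_i$ has image $V\otimes\bbC$. Here $V\subset\bbQ^n$ is spanned by the vectors $(\deg L|_{\ell_i})_i$ for $L\in\Pic(X)$.
\end{rmk}

\section{The connected components of $\Stab(X)$}

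\subsection{Degenerate K3 surfaces}
Let $E=\{f_3=0\}$ be a smooth plane cubic over $\bbQ$, with a flex as origin. Any $18$ distinct points $p_i\in E$ with sum zero are cut out by a sextic $f_6$. Consider the family
\[
\yY=\{w^2=f_3^2+tf_6\}\subset\bbP(1,1,1,3)\times\mathbb{A}^1.
\]
Its central fiber is $Y=\bbP^2\cup_E\bbP^2$. Along $Y$, its only singularities are the $18$ nodes $(w-f_3)(w+f_3)=tf_6$ at the points $p_i$. Blow up one of the two planes and shrink the base. This gives a smooth threefold $\xX$ whose general fiber is a K3 surface and whose central fiber is the surface $X$ of \eqref{eq:K3}. By Remark \ref{rmk:local}, $\rho\colon X\to Y$ is a simple contraction, and Proposition \ref{prop:twist} applies.

A line bundle on $X$ is given by line bundles on the two components with isomorphic restrictions to $E$. Hence
\begin{equation}\label{eq:V}
V=\Bigl\{a\in\bbQ^{18}\Bigm|\sum a_ip_i=0\text{ in }E(\bbC)\otimes\bbQ\Bigr\}.
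\end{equation}
We consider two configurations.

\emph{Case 1.} The point $(p_1,\ldots,p_{17})$ is a generic point of $E^{17}$ over $\overline{\bbQ}$. This holds for a very general sextic. By \eqref{eq:V}, $V=\bbQ\cdot(1,\ldots,1)$. Choose an automorphism of $\bbC$ over $\overline{\bbQ}$ which exchanges $p_1,p_2$ and fixes the other points. Put $I=\{1\}$.

\emph{Case 2.} Let $e\in E$ have order three. Let $(q_1,\ldots,q_5)$ be a generic point of $E^5$ over $\overline{\bbQ}$, and put $q_6=-q_1-\cdots-q_5$. Take the $18$ points $p_{jk}=q_j+ke$, where $1\leq j\leq6$ and $k\in\bbZ/3$. By \eqref{eq:V},
\begin{equation}\label{eq:V2}
V=\{a\mid a_{j0}+a_{j1}+a_{j2}\text{ is independent of }j\}.
\end{equation}
Choose an automorphism of $\bbC$ over $\overline{\bbQ}$ which exchanges $q_1,q_2$ and fixes the other $q_j$. Let $I$ consist of the three indices with $j=1$. Translation by $e$ preserves the hyperplane class of $E$, so it extends to $\bbP^2$. It induces automorphisms of $X$ and $Y$ of order three, denoted by $g$.

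In both cases the field automorphism induces a semilinear automorphism $h$ of $X$. It acts on $\dD^b(X)$ and $N(X)$, and by homeomorphisms on $\Stab(X)$. There are indices $a\in I$ and $b\notin I$ with $h(S_a)\cong S_b$. Let $\Phi$ be the composition of the $\Phi_i$ for $i\in I$, in any order. Put
\[
W=\{Z\in\Hom(N(X),\bbC)\mid Z(S_i)\text{ is independent of }i\},\qquad\Stab_W=\zZ^{-1}(W).
\]
By Proposition \ref{prop:twist}, $\Phi$ preserves $\Stab_W$.

\begin{lem}\label{lem:W}
The map $h$ fixes $W$ pointwise. In Case 1, $W=\Hom(N(X),\bbC)$. In Case 2, $W$ is the subspace fixed by $g$.
\end{lem}
\begin{proof}
By d\'evissage and the blow-up formula, $G(X)$ is generated by the $S_i$ and the pullbacks of the $\oO_{\bbP^2}(k)$ to the two components. The maps $g$ and $h$ permute the former and fix the latter. So they fix $W$ pointwise. The other assertions follow from Remark \ref{rmk:cover} and the descriptions of $V$. In Case 2, a $g$-invariant vector of \eqref{eq:V2} has all coordinates equal.
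\end{proof}

\begin{prop}\label{prop:sep}
Let $\sigma\in\Stab_W$ be geometric and let $m\in\bbZ$. On the component of $\Stab_W$ containing $\Phi^m\sigma$, we have
\[
\phi^+(S_a)-\phi^+(S_b)=2m.
\]
\end{prop}
\begin{proof}
By Lemmas \ref{lem:unique} and \ref{lem:W}, $h\sigma=\sigma$. We now argue as in \cite[Lemma 2.1]{Nor26}. The inclusion and $h$ are two continuous maps $\Stab_W\to\Stab(X)$ with the same composition with $\zZ$. Since $\zZ$ is a local homeomorphism from a Hausdorff space, they agree on an open and closed subset. Thus $h$ fixes the component of $\sigma$ pointwise, and $\phi^+(S_a)=\phi^+(S_b)$ there. It remains to use $\Phi^{-m}S_a\cong S_a[2m]$ and $\Phi^{-m}S_b\cong S_b$.
\end{proof}

\begin{thm}\label{thm:K3}
In Case 1, the components $\Phi^m\Stab^{\dagger}(X)$ are pairwise distinct, and for $m\neq0$ they contain no geometric stability condition. In Case 2, $H_*(\Stab^{\dagger}(X);\bbF_3)$ is infinite-dimensional.
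\end{thm}
\begin{proof}
In Case 1 we have $\Stab_W=\Stab(X)$, and both assertions follow from Proposition \ref{prop:sep}.

Consider Case 2. The $18$ coordinate functions on \eqref{eq:V2} are pairwise non-proportional. By Remark \ref{rmk:cover}, $\Omega$ is connected. So all $\sigma(u,\psi)$ lie in $\Stab^{\dagger}(X)$.

Fix $m$, and let $\psi^m$ be obtained from $\psi^0$ by adding $2m$ to the coordinates in $I$. Proposition \ref{prop:twist} shows that $\Phi^m\pP_{\psi^0}=\pP_{\psi^m}$. Applied to semistable objects of these slicings, it also shows that $\Phi$ fixes $Z_Y\circ\rho_*$. Since $(1,\ldots,1)\in V$, we can choose $u\in W$ so small that $(u,\psi^0)$ and $(u\circ\Phi^{-m},\psi^m)$ both lie in $\Omega$. By the uniqueness in Theorem \ref{thm:lift},
\[
\sigma_m:=\Phi^m\sigma(u,\psi^0)=\sigma(u\circ\Phi^{-m},\psi^m)\in\Stab^{\dagger}(X).
\]

The automorphism $g$ acts trivially on $G(Y)$, so it fixes $(Z_Y,\pP_Y)$ by Lemma \ref{lem:unique}. It preserves $I$, so it fixes $\pP_{\psi^m}$. It also fixes the central charge of $\sigma_m$, which lies in $W$. By uniqueness again, $g\sigma_m=\sigma_m$.

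In particular $g$ acts on $\Stab^{\dagger}(X)$. Its fixed locus lies in $\Stab_W$ by Lemma \ref{lem:W}. By Proposition \ref{prop:sep}, the points $\sigma_m$ lie in pairwise distinct components of this fixed locus.

A smooth action of $\bbZ/3$ on a finite-dimensional manifold $K$ admits an equivariant triangulation. It therefore satisfies the Smith--Floyd inequality \cite[Chapter III, Theorem 4.1]{Bre72}
\[
\sum_k\dim H_k(K^{\bbZ/3};\bbF_3)\leq\sum_k\dim H_k(K;\bbF_3).
\]
For $K=\Stab^{\dagger}(X)$ the left side is infinite.
\end{proof}

\subsection{Surfaces fibered in Kodaira curves}
Let $E$ be an elliptic curve. Choose distinct points $p_1,\ldots,p_n\in E$ and signs $\eta_i=\pm1$. Blow up $E\times\bbP^1$ at $(p_i,0)$ if $\eta_i=1$, and at $(p_i,\infty)$ if $\eta_i=-1$. Let $X$ be obtained by identifying the strict transforms of $E\times0$ and $E\times\infty$ through the identity of $E$.

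The projection $f\colon X\to E$ has fibers of type $I_2$ over the $p_i$, and of type $I_1$ elsewhere. Let $dz$ be an invariant form on $E$ and $s$ the coordinate on $\bbP^1$. Then $dz\wedge ds/s$ trivializes $\omega_X$. There is a morphism $\rho\colon X\to Y$ to the product of $E$ with a nodal cubic, of the form described in Remark \ref{rmk:local}.

A line bundle on the normalization descends to $X$ exactly when its restrictions to the two glued curves are isomorphic. Hence
\begin{equation}\label{eq:V3}
V=\Bigl\{a\in\bbQ^n\Bigm|\sum\eta_ia_i[p_i]=0\text{ in }\Pic(E)\otimes\bbQ\Bigr\}.
\end{equation}
We assume that $V$ contains a vector with positive coordinates. Then $X$ has a $\rho$-ample line bundle. So $X$ is projective and $\rho$ is a simple contraction.

\begin{prop}\label{prop:image}
We have $\zZ(\Stab^{\dagger}(X))\subset M(X)$.
\end{prop}
\begin{proof}
Fix $i$, and let $j\colon D\hookrightarrow X$ be the fiber over $p_i$. We show that every $\sigma=(Z,\pP)\in\Stab^{\dagger}(X)$ restricts to $D$.

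Tensoring with $f^*L$, for $L\in\Pic^0(E)$, acts trivially on $N(X)$. It fixes the geometric stability conditions by Lemma \ref{lem:unique}. As in Proposition \ref{prop:sep}, it therefore fixes $\Stab^{\dagger}(X)$ pointwise.

Let $F\in\dD^b(D)$. Since $j_*F\otimes f^*L\cong j_*F$, the group $\Pic^0(E)$ permutes the finitely many stable factors of $j_*F$. This group is divisible, so it fixes each factor $A$. Thus the cohomology sheaves of $f_*(A(m))$ are invariant under $\Pic^0(E)$ for all $m$. Taking determinants shows that they have rank zero. So $A$ is supported on finitely many fibers, and being stable, on a single one. Objects on different fibers are orthogonal, so this fiber is $D$.

A local equation of $D$ acts nilpotently on $A$. It therefore acts by zero, as $\End(A)=\bbC$. By Lemma \ref{lem:div}(3), applied to a neighborhood of $D$, we have $A\cong j_*A'$.

Put $\pP_D(\phi)=\{F\mid j_*F\in\pP(\phi)\}$. The Hom vanishing required of a slicing follows from Lemma \ref{lem:div}(1). For $F\neq0$, let $j_*A'$ be a stable subobject of the first HN factor of $j_*F$. By Lemma \ref{lem:div}(1), the map $j_*A'\to j_*F$ comes from a map $A'\to F$. The pushforward of its cone has fewer stable factors. By induction, $F$ has an HN filtration.

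The map $j_*\colon G(D)\cong\bbZ^3\to N(X)$ is injective. To see this, pair with $\oO_X$, an ample line bundle on $X$, and the pullback of an ample line bundle on $Y$. So $(Z\circ j_*,\pP_D)$ has the support property. Restriction does not increase the distance between slicings, and we obtain a continuous map
\[
\Stab^{\dagger}(X)\to\Stab(D).
\]

Geometric stability conditions restrict to geometric ones, which lie in $\Stab^{\dagger}(D)$ by \cite[Proposition 4.4]{Kar23}. So the whole image lies in $\Stab^{\dagger}(D)$. By \cite[Theorem 1.1]{Kar23}, a central charge on that component does not vanish on any class of square $-2$. The class of $S_i$ is such a class.
\end{proof}

\begin{thm}\label{thm:arr}
Let $M\subset\bbC^d$ be the complement of a non-empty finite set of rational linear hyperplanes. For suitable $p_i$ and $\eta_i$ there are maps $M^{\mathrm{ab}}\to\Stab^{\dagger}(X)\to M$ whose composition is homotopic to the universal abelian covering. Consequently:
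\begin{enumerate}
\item the image of $\pi_1\Stab^{\dagger}(X)\to\pi_1M$ contains the commutator subgroup;
\item $\pi_kM$ is a direct summand of $\pi_k\Stab^{\dagger}(X)$ for $k\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be rational linear forms defining the hyperplanes. After changing signs, they are all positive at some rational point. Put $n=2r$, with $\eta_i=1$ for $i\leq r$ and $\eta_i=-1$ for $i>r$. Let
\[
V_0=\{(\alpha(x),\alpha(x))\mid x\in\bbQ^d\}\subset\bbQ^n.
\]
Embed the group $\bbQ^n/V_0$ in $E(\bbC)$, and let $\eta_ip_i$ be the image of the $i$-th basis vector. Add torsion points to make the $p_i$ distinct. Since $\sum\eta_ia_i=0$ on $V_0$, formula \eqref{eq:V3} gives $V=V_0$. This space contains a positive vector.

By Remark \ref{rmk:cover}, both $M(X)$ and $M$ are products of $(V\otimes\bbC)\cap(\bbC^*)^n$ with a vector space. So they are homotopy equivalent. Let $\Omega^0$ be the component of $\Omega$ containing the points $(u,\psi^0)$. It is homotopy equivalent to $M^{\mathrm{ab}}$. Theorem \ref{thm:lift} and Proposition \ref{prop:image} give maps
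\[
\Omega^0\xrightarrow{\ \sigma\ }\Stab^{\dagger}(X)\xrightarrow{\ \zZ\ }M(X),
\]
with composition $(u,\psi)\mapsto Z_Y\circ\rho_*+u$. Since $\rho_*S_i=0$, the maps $(u,\psi)\mapsto tZ_Y\circ\rho_*+u$, for $0\leq t\leq1$, take values in $M(X)$. They give a homotopy to the covering projection.
\end{proof}

For three lines in $\bbC^2$, the group $\pi_1M$ is the product of $\bbZ$ with a free group of rank two. So $\pi_1\Stab^{\dagger}(X)$ has a non-abelian free quotient. For $k\geq2$, take $k+2$ general hyperplanes in $\bbC^{k+1}$. Then $\pi_kM\neq0$ by \cite{Hat75}. This completes the proof of Theorem \ref{thm:B}.

\begin{rmk}
The arrangement of three lines already arises from three torsion points with $\eta=(1,1,-1)$. In that case $[S_1]+[S_2]=[S_3]$ holds in $G(X)$ itself, because $E\times0$ and $E\times\infty$ are linearly equivalent. So this relation is not caused by passing to numerical equivalence.
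\end{rmk}

\section{Proofs of the support estimate and the deformation lemma}

\subsection{The support estimate}
Consider a family of objects $F$ on a projective scheme, with cohomology in a fixed finite range of degrees, and with weights $m(F)\geq0$. We write $O(m)$ for a quantity bounded by a constant multiple of the weight, uniformly over the family.

\begin{lem}\label{lem:control}
The following conditions on such a family are equivalent.
\begin{enumerate}
\item $\hom(P,F)=O(m)$ for each perfect complex $P$.
\item $\hom(T,F)=O(m)$ for each $T\in\dD^b$.
\item $\hom(F,T)=O(m)$ for each $T\in\dD^b$.
\end{enumerate}
\end{lem}
\begin{proof}
For the equivalence of (1) and (2), replace $T$ by a sufficiently long stupid truncation of a locally free resolution. Let $\mathbb D$ be Grothendieck duality. The objects $\mathbb DF$ also lie in a fixed range of degrees, and $\Hom(P,\mathbb DF)\cong\Hom(P^\vee,F)^\vee$. So (1) holds for the objects $F$ if and only if it holds for the $\mathbb DF$. Finally, (2) for the $\mathbb DF$ is (3) for the $F$.
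\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Fix an integer $c\geq1$. It is enough to find one constant for all $\psi$ with $\max|\psi_i|\leq c$. After shifting, we consider the family of all reduced $F\in\pP_\psi(\phi)$ with such $\psi$ and with $0<\phi\leq1$. Put
\[
B=\rho_*F,\qquad m=|Z_Y(B)|,\qquad r=c+3.
\]
By Lemma \ref{lem:unique}, $B\in\dD^{[-1,0]}$. By Theorem \ref{thm:exist}(3), the objects $B$ satisfy the conditions of Lemma \ref{lem:control}.

\emph{Step 1: $F\in\dD^{[-r,r]}$.}
By \eqref{eq:leray}, the sheaves $\hH^k(F)$ and $\hH^k(\rho^*B)$ are null for $k\leq-3$ and for $k\geq1$. Suppose the lowest cohomology of $F$ is in degree $k<-r$. Then there is a non-zero map $S_i[-k]\to F$ with $\psi_i-k>\phi$, a contradiction. The upper bound is dual.

\emph{Step 2: the objects $G=\tau^{\geq-r}\rho^*B$ satisfy the conditions of Lemma \ref{lem:control}.}
Fix $k\leq-3$. The minimal free resolution of $B$ at $y_i$ has rank
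\[
\hom(B,\oO_{y_i}[-k])=O(m)
\]
in degree $k$. The local ring of $X$ at the generic point of $\ell_i$ is a discrete valuation ring. The stalk of $\hH^k(\rho^*B)$ there is a subquotient of a free module of rank $O(m)$, so it has $O(m)$ generators. Hence $S_i$ has multiplicity $O(m)$ in the null sheaf $\hH^k(\rho^*B)$.

Given $T\in\dD^b(X)$, choose $r'\geq r$ with $T\in\dD^{\geq-r'}$. Then
\[
\hom(\tau^{\geq-r'}\rho^*B,T)=\hom(B,\rho_*T)=O(m).
\]
The objects $\tau^{\geq-r'}\rho^*B$ and $G$ differ by the sheaves $\hH^k(\rho^*B)$ with $-r'\leq k<-r$. Therefore $\hom(G,T)=O(m)$.

The functionals $\chi(P,-)$ span the dual of $N(X)\otimes\bbR$, so it follows that $\|[G]\|=O(m)$.

\emph{Step 3: comparison of $F$ and $G$.}
By Step 1, the counit $\rho^*B\to F$ factors through $G$. This gives a triangle
\[
A\to G\to F
\]
with $A\in\nN\cap\dD^{[-r,r+1]}$. Let $a_{ik}$ be the multiplicity of $S_i$ in $\hH^{-k}(A)$.

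Suppose $\psi_i+k\leq\phi-1$. Then $k\leq r$, so
\[
\Hom(G,S_i[k])=\Hom(B,\rho_*S_i[k])=0.
\]
Also $\Hom(F,S_i[k+1])=0$, because $F$ is reduced. Hence $\Hom(A,S_i[k])=0$ for all such $k$. By considering the top cohomology of $A$ along $\ell_i$, we see that $a_{ik}=0$ for all such $k$.

Suppose $\psi_i+k>\phi-1$. Then $\Hom(S_i[k+1],F)=0$. So $\Hom(S_i[k],A)$ injects into $\Hom(S_i[k],G)$, which has dimension $O(m)$ by Step 2. The triangle $\tau^{<-k}A\to\tau^{\leq-k}A\to\hH^{-k}(A)[k]$ gives
\[
a_{ik}\leq\hom(S_i[k],A)+\sum_{k'>k}a_{ik'}\dim\Ext^{k'-k+1}(S_i,S_i).
\]
Descending induction over the fixed finite range of $k$ shows that $a_{ik}=O(m)$. Hence $\|[F]\|\leq\|[G]\|+\|[A]\|=O(m)$.
\end{proof}

\subsection{The deformation lemma}
The argument is a variant of \cite[Section 7]{Bri07}.

\begin{proof}[Proof of Lemma \ref{lem:straight}]
Uniqueness follows from \cite[Lemma 6.4]{Bri07}. Put
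\[
\theta_t=\Imm(\ee(-t)Z),\qquad\lambda_t=\Ree(\ee(-t)Z),\qquad J_t=(t-\varepsilon,t+\varepsilon).
\]
By the hypotheses, there is $c>0$ such that
\begin{equation}\label{eq:length}
\lambda_t(F)\geq c\max(1,\|[F]\|)\quad\text{for }0\neq F\in\pP([t-\tfrac14,t+\tfrac14]).
\end{equation}

Let $\tT_t$ consist of the objects $A\in\pP(>t-\varepsilon)$ such that $\theta_t(B)>0$ for every triangle $K\to A\to B$ with $K\in\pP(>t-\varepsilon)$ and $0\neq B\in\pP(J_t)$. Define $\overline{\tT}_t$ in the same way, with $\theta_t(B)\geq0$. Let $\fF_t$ consist of the objects $B\in\pP(<t+\varepsilon)$ such that $\theta_t(A)\leq0$ for every triangle $A\to B\to Q$ with $A\in\pP(J_t)$ and $Q\in\pP(<t+\varepsilon)$. Note that $\pP(\geq t+\varepsilon)\subset\tT_t$ and $\pP(\leq t-\varepsilon)\subset\fF_t$.

\emph{Step 1: the defining inequalities remain true if we only require $K\in\pP(>t-\frac12)$, respectively $Q\in\pP(\leq t+\frac12)$.}
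The cone $B'$ of $K^{>t-\varepsilon}\to A$ is an extension of $B$ by $K^{\leq t-\varepsilon}$. It is a non-zero object of $\pP(J_t)$. Since $\theta_t(K^{\leq t-\varepsilon})\leq0$, we have $\theta_t(B)\geq\theta_t(B')$. The statement for $\fF_t$ is dual.

\emph{Step 2: $(\tT_t,\fF_t)$ is a t-structure.}
The shift conditions follow from the inclusions above. A non-zero map from $\tT_t$ to $\fF_t$ factors through its non-zero image in the heart $\pP((t-\frac12,t+\frac12])$. This image lies in $\pP(J_t)$. By Step 1 it has both $\theta_t>0$ and $\theta_t\leq0$, which is impossible.

Given $F$, consider all triangles $A\to F\to B$ with $A\in\pP(>t-\varepsilon)$ and $B\in\pP(<t+\varepsilon)$. For each of them, $A^{\geq t+\varepsilon}=F^{\geq t+\varepsilon}$ and $[A^{J_t}]+[B^{J_t}]=[F^{J_t}]$. By \eqref{eq:length}, only finitely many classes $[A]$ occur. Choose a triangle with $\theta_t(A)$ maximal, and among these with $\lambda_t(A)$ minimal. The octahedral axiom shows that $A\in\tT_t$ and $B\in\fF_t$.

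\emph{Step 3: $\overline{\tT}_t\subset\tT_s$ for $s<t$.}
This is clear if $t-s\geq2\varepsilon$. Otherwise, let $A\in\overline{\tT}_t$, and let $K\to A\to B$ be a triangle as in the definition of $\tT_s$. Then $B\in\pP(J_t)$. Step 1 gives $\theta_t(B)\geq0$, and hence $\theta_s(B)>0$.

\emph{Step 4: the slicing.}
Put $\qQ(t)=\overline{\tT}_t\cap\fF_t\subset\pP(J_t)$. The function $\theta_t$ vanishes on $\qQ(t)$, so its non-zero objects have central charge in $\bbR_{>0}\ee(t)$. The support property follows from \eqref{eq:length}. The Hom vanishing follows from Steps 2 and 3.

It remains to find HN filtrations. The t-structures above are nested and bounded. So it is enough to treat $0\neq F\in\tT_a\cap\fF_b$ with $0<b-a\leq\varepsilon$, and to find a filtration with phases in $(a,b]$. We have $\theta_a(F)>0\geq\theta_b(F)$, so $\theta_t(F)=0$ for some $t\in(a,b]$. In particular $F\notin\tT_t$.

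Suppose $F\in\fF_t$. Then $F^{\leq t-\varepsilon}=0$, since otherwise $\theta_t(F^{J_t})>0$. The equality $\theta_t(F)=0$ then gives $F\in\overline{\tT}_t$, so $F\in\qQ(t)$.

If $F\notin\fF_t$, Step 2 splits $F$ into non-zero objects of $\tT_t\cap\fF_b$ and $\tT_a\cap\fF_t$. We repeat the argument for these. By \eqref{eq:length} the number of pieces is bounded, so the process stops. Finally, $\qQ(t)\subset\pP(J_t)$ gives $d(\pP,\qQ)\leq\varepsilon$.
\end{proof}

\end{document}
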